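\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsthm,amssymb,amsmath,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\epsilon}
\newcommand{\ang}[1]{\langle#1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Renormalised Stress-Energy Tensor\\ in Non-Smooth Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stress-energy tensor of a quantum field is usually defined only for smooth metrics. We construct it for the Klein-Gordon field on four-dimensional globally hyperbolic spacetimes of H\"older class $C^\tau$. For $\tau>2$, point splitting converges exactly for the states that satisfy an $H^1$-wavefront condition, and the energy density obeys an absolute quantum energy inequality. For $\tau>5/2$ such states always exist and the tensor is conserved. The exponent is optimal, since there is a $C^{5/2}$ spacetime without any such state. The proof combines a short-distance expansion of the causal propagator, the flip symmetry of the two-point function and a bilinear refinement of the propagation of singularities.
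\end{abstract}

\section{Introduction}

In the semiclassical Einstein equations a quantum field acts on the geometry through the expectation value of its stress-energy tensor. The standard definition of this quantity assumes a smooth metric. Solutions of Einstein's equations, however, are constructed in spaces of finite regularity, and many matter models do not produce smooth metrics. One would therefore like to know how regular the metric has to be for the source term to exist.

We answer this question in the H\"older scale for a real scalar field with
\begin{equation}\label{kg}
(\square_g+m^2)\phi=0,\qquad m>0,
\end{equation}
on a four-dimensional globally hyperbolic spacetime $(M,g)$. No symmetry is assumed, and the Cauchy surfaces need not be compact.

For smooth metrics, Wald formulated axioms for the renormalised tensor and satisfied them by subtracting the Hadamard parametrix from the two-point function \cite{wald77,wald78}; see also \cite{kaywald,moretti03,hw05} and, for a recent approach, \cite{stro}. Radzikowski characterised Hadamard states by their wavefront set \cite{rad}, and Strohmaier, Verch and Wollenberg restated this for Hilbert space valued distributions \cite{svw}. Fewster used the wavefront set to prove a general quantum energy inequality \cite{fewster}, from which Fewster and Smith removed the reference state \cite{fs}.

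For non-smooth metrics, propagators and algebras of observables were constructed in \cite{der,green}. Sanchez Sanchez and Schrohe estimated the Sobolev wavefront set of the causal propagator \cite{causal}. They also showed \cite{ground} that the ground state of an ultrastatic $C^\tau$ spacetime, $\tau>2$, is adiabatic in the sense of Junker and Schrohe \cite{js}. To our knowledge, the stress-energy tensor has been treated at low regularity only in symmetric models, where mode expansions are available; see \cite{ps,mps}. In general the counterterms contain four derivatives of the metric, and the construction of the parametrix uses still more.

Here we show that the threshold is $\tau=5/2$ (Theorem \ref{main}). Above it, every globally hyperbolic $C^\tau$ spacetime carries states with a local, covariant and conserved stress-energy tensor, defined by the counterterms of the smooth theory. At $\tau=5/2$ point splitting may diverge in every state. For all $\tau>2$ we determine the states in which it converges and prove a quantum energy inequality.

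The key idea comes from \cite{ground}. The singularities of a two-point function have positive frequency, while the flip $(x,y)\mapsto(y,x)$ reverses frequencies and changes the two-point function only by the causal propagator. In \cite{ground} this is used at spacelike separation, where the propagator vanishes, together with symbol smoothing and propagation of singularities. We use it on the diagonal, with the frequency splitting of \cite{fewster,fs}. There it reduces all divergences to the short-distance behaviour of the causal propagator. Two further steps are needed. First, after averaging over the base point, the propagator can be expanded to about twice the order that the regularity of the metric suggests. Second, a bilinear estimate in the spirit of \cite{km} gains half a derivative in the propagation of singularities.

\medskip
{\bf Outline of the paper:} Section 2 describes the observables and the states. Section 3 collects the estimates for operators with non-smooth coefficients. In Section 4 we construct the tensor and determine the threshold. The bilinear estimate is proved in the Appendix.

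\section{The Quantum Field in a Non-smooth Spacetime}

Throughout, $M$ is a smooth manifold and $g$ has signature $(+,-,-,-)$ and class $C^\tau$. Lowering $\tau$ if necessary, we assume $2<\tau<3$.

\subsection{Observables}

We work with the formally symmetric operator
\[
P=\sqrt{|g|}\,(\square_g+m^2)=\partial_jG^{jk}\partial_k+V,\qquad G^{jk}=\sqrt{|g|}\,g^{jk},\quad V=m^2\sqrt{|g|},
\]
which maps functions to densities. Indices run from $0$ to $3$. It has unique advanced and retarded Green operators with causal supports \cite{green}, and these are continuous as maps
\begin{equation}\label{green}
H^{s-1}_{\rm comp}(M)\to H^s_{\rm loc}(M),\qquad 0\le s\le2 .
\end{equation}
The cases $s=1,2$ are the energy estimates, and the others follow by duality and interpolation. The causal propagator is $E=E^{\rm adv}-E^{\rm ret}$. The observables are generated by fields $\phi(f)$, linear in the density $f\in H^1_{\rm comp}(M)$, with $\phi(f)^*=\phi(\bar f)$, $[\phi(f),\phi(f')]=iE(f,f')$ and $\phi(Pu)=0$ for $u\in C_c^\infty(M)$.

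Let $g_0$ be the Minkowski metric, $B_R\subset\R^4$ the open ball of radius $R$, and $\ep_0$ a small constant. We call a time-oriented chart $U\subset B_{1/4}$ \emph{normalised} if $g|_U$ extends to a metric on $\R^4$ with
\begin{equation}\label{normal}
\supp(g-g_0)\subset B_1,\qquad\|g-g_0\|_{C^\tau}\le\ep_0,
\end{equation}
whose causal propagator agrees with $E$ on $U\times U$. After a change of the unit of length every point lies in such a chart. Indeed, choose coordinates with $g=g_0$ at the point, dilate, cut off $g-g_0$, and let $U$ be a small causally convex neighbourhood. In a normalised chart we regard $P$ as an operator on $\R^4$.

\subsection{States}

A state enters only through its two-point function
\[
\omega(f,f')=(\Psi(\bar f),\Psi(f'))_\cH,\qquad\Psi(f)=\phi(f)\Omega .
\]
Here $\Omega$ is the GNS vector and scalar products are antilinear in the first argument. We always assume that $\Psi:H^1_{\rm comp}(M)\to\cH$ is continuous, and we may take $\cH$ separable. Thus $\Psi$ is an $\cH$-valued distribution with
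\begin{equation}\label{ccr}
P\Psi=0,\qquad\omega(x,y)-\omega(y,x)=2i\im\omega(x,y)=iE(x,y).
\end{equation}
Conversely, every such $\Psi$ defines a quasifree state.

We write $(x,\xi)\notin WF^s(\Psi)$ if $\int_\Gamma\ang\xi^{2s}\|\widehat{\chi\Psi}(\xi)\|_\cH^2\,d\xi<\infty$ for a conic neighbourhood $\Gamma$ of $\xi$ and a test function $\chi$ with $\chi(x)\ne0$. Let $\cV^+\subset T^*M\setminus0$ be the set of future directed causal covectors, and $\cN^\pm$ the sets of future and past directed null covectors.

\begin{Definition}
A state has \emph{finite energy} if $WF^1(\Psi)\subset\cV^+$.
\end{Definition}

The condition is local, and Theorem \ref{wick} will justify the name. Hadamard states of smooth metrics satisfy it \cite[Proposition 6.1]{svw}.

In a normalised chart write $\xi=(\xi_0,\xi')$. All the cones $\cV^+_x$ lie in the interior of $\mathcal C=\{\xi_0\ge\theta_0|\xi'|\}$, where $\theta_0\in[\frac9{10},1)$ can be taken close to $1$ if $\ep_0$ is small. We fix smooth functions $p,\pi,q:\R^4\to[0,1]$, homogeneous of degree zero for large $\xi$, as follows.
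\begin{itemize}
\item $p(\xi)+p(-\xi)=1$, and $p$ vanishes for $|\xi|\ge1$ in a conic neighbourhood of $\mathcal C$.
\item $\pi$ is supported in $\mathcal C\cap\{\xi_0\le\frac{11}{10}|\xi'|,\ |\xi|\ge4\}$ and equals $1$ for large $\xi$ in a conic neighbourhood of all the $\cN^+_x$.
\item $q(\xi)=\pi(-\xi)$.
\end{itemize}
For real $\chi\in C_c^\infty(U)$ we put
\begin{equation}\label{theta}
\Theta=\chi\Psi,\qquad\Theta'=\pi(D)\Theta,\qquad\Theta''=\Theta-\Theta'.
\end{equation}
We say that $\Psi$ is \emph{weakly in} $H^{1/2}$ if $\|\Psi(f)\|\le C_K\|f\|_{H^{-1/2}}$ for $f$ supported in any given compact set $K$.

\begin{Lemma}\label{weak}
If a state has finite energy, then $\Psi$ is weakly in $H^{1/2}$.
\end{Lemma}

\begin{proof}
Let $f$ be real, with $\chi=1$ on $\supp f$. Then $f=f_1+\bar f_1$ for $f_1=\chi p(-D)f$. Since $p(D)\Theta\in H^1$, we have $\|\Psi(f_1)\|\lesssim\|f\|_{H^{-1}}$. By \eqref{ccr} and \eqref{green},
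\[
\|\Psi(\bar f_1)\|^2=\|\Psi(f_1)\|^2+iE(f_1,\bar f_1)\lesssim\|f\|^2_{H^{-1/2}}.\qedhere
\]
\end{proof}

\section{Operators with Non-smooth Coefficients}

In this section $g$ satisfies \eqref{normal}. Functions may take values in $\cH$, and their norms are those of $L^2(\R^4;\cH)$ unless indicated otherwise. The letter $\kappa$ denotes an arbitrarily small positive number.

\subsection{Function Spaces and Local Expressions}

Let $1=\sum\psi_\lambda$, $\lambda=1,2,4,\dots$, be a Littlewood-Paley partition of unity, with $\psi_1=1$ near $0$ and $\supp\psi_\lambda\subset\{\lambda/2\le|\xi|\le2\lambda\}$ for $\lambda>1$. Put $u_\lambda=\psi_\lambda(D)u$. The Zygmund space $C^s_*$ has the norm $\sup_\lambda\lambda^s\|u_\lambda\|_{L^\infty}$, and it equals $C^s$ for non-integer $s>0$. We use the following facts \cite{taylor,tools}.
\begin{itemize}
\item Compactly supported elements of $C^s_*$ belong to $H^{s-\kappa}$.
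\item Multiplication is continuous from $C_*^s\times C_*^{s'}$ to $C_*^{\min(s,s')}$ if $s+s'>0$.
\item The mollifications of $u\in C^s_*$ are bounded in $C_*^s$ and converge in $C_*^{s-\kappa}$.
\end{itemize}
Density arguments below refer to the last kind of convergence.

A \emph{local expression of weight at most $n$} in a vector valued function $v$ is a finite sum of terms $F(v)\,\partial^{\gamma_1}v\cdots\partial^{\gamma_l}v$, with $F$ smooth and $|\gamma_1|+\dots+|\gamma_l|\le n$.

\begin{Lemma}\label{local}
For $n\le4$ such an expression defines a continuous map from $C^\tau$ to $C_*^{\tau-n}$, which is bounded on bounded sets.
\end{Lemma}

\begin{proof}
At most one factor carries $n'\ge3$ derivatives. It lies in $C_*^{\tau-n'}$, and the product of the other factors lies in $C^{\tau-n+n'}$. The exponents add up to $2\tau-n>0$. If there is no such factor, all factors are H\"older continuous.
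\end{proof}

\subsection{Symbol Smoothing}

For $F\in C^\tau$ and $0<\delta<1$ let $F^\#(x,\xi)=\sum_\lambda(\psi_1(\lambda^{-\delta}D)F)(x)\,\psi_\lambda(\xi)$. This symbol belongs to $S^0_{1,\delta}$, and $F-F^\#(x,D)$ maps $H^{s-\tau\delta}$ to $H^s$ for $-(1-\delta)\tau<s<\tau$ \cite{taylor}. Smoothing $G$ and $V$ in the divergence form of $P$, we obtain
\[
P=P^\#+P^b,\qquad P^b:H^\sigma\to H^{\sigma-2+\tau\delta}\quad\text{for }1-\tau<\sigma\le1 .
\]
Elliptic regularity holds for $P^\#$, and so does propagation of singularities along the null bicharacteristics of $g$. See \cite[Proposition 6.1.D]{taylor}, \cite[Proposition 11.4]{tools} and \cite[Section 4.1]{ground}. Taking $\delta$ close to $1$ gives the following statement.

\begin{Theorem}\label{taylor}
Let $u\in H^\sigma_{\rm loc}$ with $1-\tau<\sigma\le1$, and let $s<\sigma+\tau-1$. Suppose that $Pu$ is microlocally in $H^{s-1}$ on an open conic set $\Gamma$. Then $WF^{s+1}(u)\cap\Gamma\subset\cN^+\cup\cN^-$. Moreover, each null bicharacteristic in $\Gamma$ is either contained in $WF^s(u)$ or disjoint from it.
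\end{Theorem}

The theorem also holds for $\cH$-valued $u$, because the underlying $L^2$ estimates can be squared and summed over an orthonormal basis.

\subsection{Dyadic and Bilinear Estimates}

A \emph{multiplier at frequency $\lambda$} is an operator $Z=\zeta(D/\lambda)$ with $\zeta$ in a bounded subset of $C_c^\infty(\R^4\setminus0)$, or of $C_c^\infty(\R^4)$ if $\lambda=1$. For functions with Fourier support in the corresponding region we set
\[
\|u\|_\lambda=\|u\|+\lambda^{-1}\|Pu\|,\qquad\|u\|_{\lambda,w}=\sup_{\|e\|_\cH\le1}\|(e,u)_\cH\|_\lambda .
\]

\begin{Lemma}\label{dyadic}
Let $Z$ be a multiplier at frequency $\lambda$.

{\rm(a)} $\|[P,Z]u\|\lesssim\lambda^{1-s}\|u\|_{H^s}$ for $0\le s\le1$.

{\rm(b)} If $u$ and $v$ have frequencies $\lambda$ and $\mu$, then $\|(u,v)_\cH\|_{L^2}\lesssim\mu^{3/2}\|u\|_{\lambda,w}\|v\|$.

{\rm(c)} If $P\Psi=0$ and $\Psi$ is weakly in $H^{1/2}$, then
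\[
\|Z\Theta\|_{\lambda,w}\lesssim\lambda^{-1/2},\qquad\sup_x\|Z\Theta(x)\|_\cH\lesssim\lambda .
\]
Moreover $\Psi\in H^{-1-\kappa}_{\rm loc}$, and $WF^s(\Psi)\subset\cN^+\cup\cN^-$ for $s<\tau-1$.
\end{Lemma}

\begin{proof}
(a) The term $[V,Z]$ is bounded on $L^2$. Split $G=G_{\rm lo}+G_{\rm hi}$ at a small multiple of $\lambda$. The commutator $[G_{\rm lo},Z]$ has norm $O(\lambda^{-1})$ on $L^2$ and involves only frequencies of size $\lambda$. Further, $\|G_{\rm hi}\|_{C^1}\lesssim\lambda^{-1}$, so multiplication by $G_{\rm hi}$ has norm $O(\lambda^{-1})$ on $H^1$ and on $H^{s-1}$. This bounds $\partial G_{\rm hi}\partial Zu$ and $Z\partial G_{\rm hi}\partial u$ separately.

(b) For scalar $u$ the energy estimate gives $\sup_t\|\partial u(t)\|_{L^2(\R^3)}\lesssim\|u\|_{H^1}+\|Pu\|$. By the frequency localisation,
\begin{equation}\label{energy}
\sup_t\|u(t)\|_{L^2(\R^3)}\lesssim\|u\|_\lambda .
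\end{equation}
Bernstein's inequality in $y'\in\R^3$ now yields
\[
\|(u,v)_\cH\|^2_{L^2}\lesssim\mu^3\int|(u(t,x'),v(t,y'))_\cH|^2\,dx'dy'dt\lesssim\mu^3\|u\|_{\lambda,w}^2\|v\|^2 .
\]

(c) Uniformly for $\|e\|\le1$, the function $(e,\Theta)_\cH$ lies in $H^{1/2}$ and $P(e,\Theta)_\cH=[P,\chi](e,\Psi)_\cH$ lies in $H^{-1/2}$. So (a) gives the first bound. The second follows from \eqref{energy} and Bernstein's inequality in $\R^3$. Hence $\Theta\in C_*^{-1}$, and so $\Theta\in H^{-1-\kappa}$. The last assertion is Theorem \ref{taylor} with $\sigma=-1-\kappa$.
\end{proof}

Part (b) improves by half a derivative if $v$ is also close to being a solution. Let $\tilde Z_\mu$ be a self-adjoint multiplier at frequency $\mu$ whose symbol equals $1$ for $\mu/4\le|\xi|\le4\mu$. Put
\[
S_\mu=\mu^{-1}\tilde Z_\mu P\tilde Z_\mu,\qquad
\Omega_\lambda=\{\lambda/4\le|\xi|\le4\lambda,\ |\xi'|/2\le\xi_0\le2|\xi'|\},\qquad\Lambda=\max(\lambda,\mu).
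\]
The operator $S_\mu$ is self-adjoint on $L^2$, with norm $O(\mu)$. We write $\ang{S_\mu}=(1+S_\mu^2)^{1/2}$.

\begin{Theorem}\label{bilinear}
Let $u$ have Fourier support in $\Omega_\lambda$, and let $Z$ be a multiplier at frequency $\mu$ with symbol supported in $-\Omega_\mu$. Then, for all $v\in L^2(\R^4;\cH)$,
\[
\|(u,Zv)_\cH\|_{L^2}\le C_\kappa\Lambda^{1+\kappa}\|u\|_{\lambda,w}\|\ang{S_\mu}^{1/2}v\| .
\]
\end{Theorem}

The proof is in Appendix \ref{app}.

\section{The Stress-Energy Tensor}

\subsection{Point Splitting}

We first recall the smooth theory \cite{kaywald,moretti03}. For a Lorentzian form $\gamma$ on $\R^4$, let $D_\gamma$ and $L_\gamma$ be the boundary values from the forward tube of $(-\gamma(z,z))^{-1}$ and $\log(-\gamma(z,z)/\ell^2)$, where $\ell$ is a fixed length. Their Fourier transforms are supported in the closed future cone. The Hadamard parametrix is
\[
H(x,y)=\mathsf u(x,y)\,D_{g(x)}(\exp_x^{-1}y)+\mathsf v(x,y)\,L_{g(x)}(\exp_x^{-1}y).
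\]
The series for $\mathsf v$ is truncated so late that $\omega-H$ is $C^3$ near the diagonal for every Hadamard state. The functions $\mathsf u,\mathsf v$ are real, smooth and symmetric \cite{moretti00}. The Taylor coefficients of order $n$ of $\exp_x^{-1}y$, $\mathsf u$ and $\mathsf v$ at $y=x$ are local expressions in $g$ of weights at most $n-1$, $n$ and $n+2$.

The maps $z\mapsto\ep^{-1}\exp_x^{-1}(x+\ep z)$ are diffeomorphisms which depend smoothly on $(\ep,x)$ and equal the identity at $\ep=0$. Taylor's formula in $\ep$ therefore gives a scaling expansion of $H$, as in \cite{hw02}, which can be differentiated termwise. For $|\alpha|,|\beta|\le1$ it reads
\begin{equation}\label{h}
\begin{split}
(\partial_x^\alpha\partial_y^\beta H)(x,x+\ep z)&=h_{\alpha\beta}(x,\ep z)+o(1)\quad\text{in }\mathcal D'(U\times\R^4),\\
h_{\alpha\beta}(x,\ep z)&=\sum_{n=0}^4\ep^{n-4}h^n_{\alpha\beta}(x,z)+h'_{\alpha\beta}(x)\log\ep .
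\end{split}
\end{equation}
Here $h'_{\alpha\beta}$ is a real local expression of weight at most $4$, and $h^n_{\alpha\beta}$ is a local expression of weight at most $n$. The coefficients $F(g)$ of the latter take values in the tempered distributions in $z$ with Fourier support in $\mathcal C$.

For a $C^\tau$ metric $H$ is not available, but by Lemma \ref{local} the counterterms $h_{\alpha\beta}$ still make sense.

\begin{Definition}
A state is \emph{renormalisable} if, in every normalised chart and for $|\alpha|,|\beta|\le1$,
\[
R^\ep_{\alpha\beta}(x,z)=(\partial_x^\alpha\partial_y^\beta\omega)(x,x+\ep z)-h_{\alpha\beta}(x,\ep z)
\]
converges in $\mathcal D'(U\times\R^4)$, as $\ep\to0$, to a distribution $W_{\alpha\beta}(x)$ independent of $z$.
\end{Definition}

We write $W$ for the limit without derivatives and $W_{jk}$ for the limit with $\partial_{x^j}\partial_{y^k}$. The stress-energy tensor is
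\begin{equation}\label{T}
T_{jk}=W_{jk}-\tfrac12g_{jk}\big(g^{ln}W_{ln}-m^2W\big)+Q\,g_{jk}.
\end{equation}
Here $Q$ is Wald's correction \cite{wald78,moretti03}. It is a scalar local expression of weight at most $4$ which makes $T$ conserved in all Hadamard states of smooth metrics. Its additive constant is chosen so that $T=0$ in the Minkowski vacuum. By \eqref{h}, Hadamard states are renormalisable and \eqref{T} is their usual stress-energy tensor. Theorem \ref{wick} will show that the products in \eqref{T} are defined for $C^\tau$ metrics.

\subsection{The Causal Propagator at Short Distances}

Let $A=\sum a^\alpha\partial^\alpha$ and $B=\sum b^\beta\partial^\beta$ have order at most one and real coefficients in $C_c^\infty(U)$. Their norms are those of their coefficients. Put
\[
w_{A,B}(z)=\int(A_xB_y\omega)(x,x+z)\,dx,\qquad\text{so that}\quad\hat w_{A,B}=\big(\widehat{A\Psi},\widehat{B\Psi}\big)_\cH .
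\]
Define $h_{A,B}(z)$ from $\sum\int a^\alpha(x)b^\beta(x+z)h_{\alpha\beta}(x,z)\,dx$ by expanding $b^\beta$ in powers of $z$ and dropping the terms of positive total degree. Its Fourier transform is supported in $\mathcal C$. By Lemma \ref{local}, applied to $v=(b,g)$, it is bounded in $\mathcal S'$ by $C\|A\|_{C^r}\|B\|_{C^\tau}$ whenever $r+\tau>4$.

Below, $\varphi$ is real and $\varphi_\ep(z)=\ep^{-4}\varphi(z/\ep)$.

\begin{Lemma}\label{classical}
Let $4-\tau<r<2$. There are $\delta>0$, $N$ and $C$, the same for all metrics satisfying \eqref{normal}, such that for $\varphi\in C_c^\infty(B_2)$ and $0<\ep\le1$
\[
|\ang{\im(w_{A,B}-h_{A,B}),\varphi_\ep}|\le C\ep^\delta\|A\|_{C^r}\|B\|_{C^\tau}\|\varphi\|_{C^N}.
\]
\end{Lemma}

\begin{proof}
By \eqref{ccr},
\[
I(\ep):=2\ang{\im w_{A,B},\varphi_\ep}=\iint(A_xB_yE)(x,y)\,\varphi_\ep(y-x)\,dx\,dy,
\]
so the assertion concerns only the metric on $\R^4$. For fixed $\ep$ both terms are continuous under mollification of $g$, by the energy estimate and Lemma \ref{local}. We may thus assume that $g$ is smooth, as long as the constants depend only on \eqref{normal}.

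Then $E-2\im H$ is $C^3$ and vanishes at spacelike separation, so $I(\ep)-2\ang{\im h_{A,B},\varphi_\ep}\to0$. The subtracted term is a polynomial in $1/\ep$. It therefore suffices to show that $I(\ep)$ equals \emph{some} polynomial in $1/\ep$ up to the stated error. We take $A=a\partial^\alpha$ and $B=b\partial^\beta$, normalise the three norms to one, and fix $0<\delta<r+\tau-4$.

\emph{Rescaling.} Choose $\rho\in C_c^\infty(B_1)$ with integral one. Insert $1=\int\rho_\ep(x-c)\,dc$ and substitute $x=c+\ep X$, $y=c+\ep Y$. Write $v_c(X)=v(c+\ep X)$, and let $E_c$ be the causal propagator of $P_c=\partial_jG_c^{jk}\partial_k+\ep^2V_c$. Then
\begin{align*}
I(\ep)&=\ep^{-2-|\alpha|-|\beta|}\int\Phi(c)\,dc,\\
\Phi(c)&=\ang{\partial_X^\alpha\partial_Y^\beta E_c,\ a_c(X)b_c(Y)\rho(X)\varphi(Y-X)},
\end{align*}
where $c$ ranges over a bounded set. We have to show that $\int\Phi\,dc$ is a polynomial in $\ep$ with bounded coefficients, up to $O(\ep^{4+\delta})$.

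By a Fourier series expansion we may replace $\rho(X)\varphi(Y-X)$ by a product $k(X)k'(Y)$ of test functions. Then $\Phi$ is a difference of two terms $\ang{f,\mathcal Ef'}$, where $\mathcal E$ is a Green operator of $P_c$, $f=\partial^\alpha(a_ck)$ and $f'=\partial^\beta(b_ck')$. By finite speed of propagation only the coefficients on a fixed ball matter. All norms are taken on this ball.

\emph{Linearisation.} Split $a_c$ into its Taylor polynomial of degree one and a remainder, which is $O(\ep^r)$ in $C^1$. Split $b_c,G_c,V_c$ into their Taylor polynomials of degree two and remainders, which are $O(\ep^\tau)$ in $C^1$. Correspondingly $f=f_0+f_1$, $f'=f_0'+f_1'$ and $P_c=P_0+P_1$. Let $\mathcal E_0$ be the Green operator of $P_0$, and put $u=\mathcal E_0^tf_0$, $u'=\mathcal E_0f_0'$. Since $f=P_cu+(f_1-P_1u)$, and similarly for $f'$,
\begin{equation}\label{lin}
\ang{f,\mathcal Ef'}=\ang{f_0,u'}+\ang{f_1,u'}+\ang{u,f_1'-P_1u'}+\ang{f_1-P_1u,\ \mathcal E(f_1'-P_1u')}.
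\end{equation}
The functions $u,u'$ are smooth and depend smoothly on the finitely many Taylor coefficients. So the last term is $O(\ep^{r+\tau})$, by the $L^2$ bound for $\mathcal E$. The first term is a smooth function of $\ep$ with uniformly bounded derivatives, and hence has the required form.

\emph{Averaging.} After an integration by parts, the other terms in \eqref{lin} are sums of integrals
\[
\int K(\ep,c,X)\,\big[v(c+\ep X)-(\text{Taylor polynomial of $v$ at $c$})(\ep X)\big]\,dX,
\]
with $v\in\{a,b,G,V\}$. Expand $K=\sum_{n\le4}\ep^nK_n(c,X)+O(\ep^5)$. For fixed $X$, the coefficient $K_n(\cdot,X)$ is a compactly supported local expression of weight at most $n$. It involves only derivatives that occur in the Taylor polynomials, so it is bounded. If $v=a$, it does not involve $a$ and lies in $C^{\tau-n}$ for $n\le2$. If $v\ne a$, it lies in $C^{r-n}$ for $n\le1$.

In every case the Sobolev exponents of $K_n(\cdot,X)$ and of $v$, cut off to a large ball, add up to more than $4+\delta-n$. By the Fourier transform and the Cauchy-Schwarz inequality, the correlation
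\[
z\mapsto\int K_n(c,X)\,v(c+z)\,dc
\]
is therefore bounded in $C^{4+\delta-n}$. At $z=\ep X$ it is a polynomial in $\ep$ up to $O(\ep^{4+\delta-n})$. The subtracted Taylor polynomials also contribute polynomials in $\ep$. Multiplying by $\ep^n$ and integrating over $X$ completes the proof.
\end{proof}

The next lemma will transfer this information from the imaginary to the real part.

\begin{Lemma}\label{value}
Let $e$ be a distribution supported in $B_1$, with $|\ang{e,\varphi_\ep}|\le\ep^\delta\|\varphi\|_{C^N}$ for $\varphi\in C_c^\infty(B_2)$ and $0<\ep\le1$. Then $\ang{p(-D)e,\varphi_\ep}$ is bounded by a Schwartz seminorm of $\varphi$, uniformly in $e$ and $\ep$. As $\ep\to0$ it converges to $c\int\varphi$, with $c$ independent of $\varphi$.
\end{Lemma}

\begin{proof}
Decomposing a Schwartz function into dyadic shells, we obtain $\ang{e,\varphi_\ep}=O(\ep^\delta)$ uniformly on bounded subsets of $\mathcal S$. Now write $p(D)\varphi_\ep=\sum_\lambda(p\psi_\lambda)(D)\varphi_\ep$. The sum over $\lambda>1/\ep$ has the form $\tilde\varphi_\ep$ with $\tilde\varphi$ bounded in $\mathcal S$, and contributes $O(\ep^\delta)$. A term with $\lambda\le1/\ep$ has the form $\tilde\varphi_{1/\lambda}$ and contributes $O(\lambda^{-\delta})$. For fixed $\lambda$ this contribution tends to $\big((p\psi_\lambda)(-D)e\big)(0)\int\varphi$. Dominated convergence gives the result.
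\end{proof}

\subsection{Convergence of Point Splitting}

\begin{Theorem}\label{wick}
A state is renormalisable if and only if it has finite energy. In that case the following holds.

{\rm(a)} There is a state-independent number $c(A,B)$ such that
\begin{equation}\label{formula}
\sum_{\alpha,\beta}\ang{W_{\alpha\beta},a^\alpha b^\beta}=2\re\,(A\Psi,p(D)B\Psi)_{L^2}+c(A,B).
\end{equation}
It satisfies $|c(A,B)|\le C\|A\|_{C^\tau}\|B\|_{C^\tau}$, with the same $C$ for all metrics satisfying \eqref{normal}.

{\rm(b)} Let $r>2$. For $a$ and $\varphi$ with supports in fixed compact sets, and uniformly for small $\ep$,
\begin{equation}\label{uniform}
|\ang{R^\ep_{\alpha\beta},a\otimes\varphi}|\le C\|a\|_{C^r}\|\varphi\|_{C^N}.
\end{equation}
In particular $W_{\alpha\beta}$ acts on $C^r_c(U)$, and \eqref{T} is defined.

{\rm(c)} $W$ is a real scalar distribution on $M$, and $W_{jk}$, $T_{jk}$ are real symmetric tensor distributions.
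\end{Theorem}

\begin{proof}
Consider first an arbitrary state. Let $\chi_0\in C_c^\infty(B_1)$ be real and equal to $1$ on $B_{1/2}\supset\supp w_{A,B}$. Put $d=w_{A,B}-\chi_0h_{A,B}$. Since $p(\xi)+p(-\xi)=1$,
\begin{equation}\label{flip}
d=2\re\,\big(p(D)d\big)+2i\,p(-D)\im d .
\end{equation}
Lemmas \ref{classical} and \ref{value} apply to the last term. Since $\hat h_{A,B}$ is supported in $\mathcal C$, the Fourier transform of $\chi_0h_{A,B}$ decreases rapidly on $\supp p$. So $p(D)(\chi_0h_{A,B})$ is a bounded continuous function. For small $\ep$ we obtain
\begin{equation}\label{key}
\ang{w_{A,B}-h_{A,B},\varphi_\ep}=\frac{2}{(2\pi)^4}\re\int p(\xi)\hat\varphi(-\ep\xi)\big(\widehat{A\Psi},\widehat{B\Psi}\big)_\cH\,d\xi+c_\ep .
\end{equation}
Here $c_\ep$ does not depend on the state and converges to a limit $c(A,B)\int\varphi$. It satisfies
\begin{equation}\label{ceps}
|c_\ep|\le C\|A\|_{C^r}\|B\|_{C^\tau}\|\varphi\|_{C^N}\qquad\text{for }r>4-\tau .
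\end{equation}

Suppose that the state has finite energy. Then $\widehat{A\Psi}$ and $\widehat{B\Psi}$ are square integrable on $\supp p$, so \eqref{key} converges to a multiple of $\int\varphi$. Take $A=a\partial^\alpha$ and $B=\partial^\beta\circ\chi$, with $\chi=1$ near $\supp a$. The left-hand side is then $\ang{R^\ep_{\alpha\beta},a\otimes\varphi}$. By the Banach-Steinhaus and kernel theorems, the state is renormalisable.

Suppose conversely that the state is renormalisable. Testing $R^\ep_{\alpha\beta}$ with $a^\alpha(x)b^\beta(x+\ep z)\varphi(z)$, we see that \eqref{key} converges to $\sum\ang{W_{\alpha\beta},a^\alpha b^\beta}\int\varphi$. Take $A=B$ and $\hat\varphi\ge0$. Fatou's lemma gives $\int p\,\|\widehat{A\Psi}\|^2d\xi<\infty$. Given a covector outside $\cV^+$, we can choose the chart, $\theta_0$ and $p$ so that $p>0$ in its direction. With $A=\partial_j\circ\chi$ it follows that the covector is not in $WF^1(\Psi)$. This proves the equivalence, and also (a).

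(b) By \eqref{key} and \eqref{ceps} it remains to bound
\begin{equation}\label{rest}
\int a\,(\partial^\alpha\Theta,v)_\cH\,dx,\qquad v=\hat\varphi(-\ep D)p(D)\partial^\beta\Theta .
\end{equation}
The function $v$ is bounded in $L^2$. By Lemmas \ref{weak} and \ref{dyadic}(c) we have $WF^1(\Psi)\subset\cN^+$. So $\Theta''\in H^1$, and its contribution is $O(\|a\|_{L^\infty})$. The contribution of $\Theta'$ is
\begin{equation}\label{sum}
\sum_{\lambda,\mu}\int a\,(\partial^\alpha\Theta'_\lambda,v_\mu)_\cH\,dx .
\end{equation}
By the supports of $\pi$ and $p$, each scalar product contains only frequencies $\gtrsim\Lambda$. By Lemma \ref{dyadic}(b) and (c), the terms are therefore bounded by $C\Lambda^{-r+\kappa}\mu^{3/2}\lambda^{1/2}\|a\|_{C^r}$. This is summable for $r>2$.

(c) The limits are real by Lemma \ref{classical}. Let $k^{\alpha\beta}_\ep(x,z)$ be test functions which depend smoothly on $\ep\in[0,1]$. Then
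\[
\sum\ang{(\partial_x^\alpha\partial_y^\beta\omega)(x,x+\ep z),k_\ep^{\alpha\beta}}=\Gamma_\ep(g)+\sum\Big\langle W_{\alpha\beta},\int k_0^{\alpha\beta}dz\Big\rangle+o(1).
\]
Here $\Gamma_\ep(g)$ is a linear combination of $\ep^{-4},\dots,\ep^{-1},1,\log\ep$, with coefficients that depend continuously on $g\in C^{\tau-\kappa}$. A change of coordinates $F$ acts by
\[
(x,z)\mapsto\big(F(x),\ep^{-1}(F(x+\ep z)-F(x))\big).
\]
It turns $k_\ep$ into a family of the same kind and transforms $\int k_0\,dz$ as a tensor density. For smooth $g$, $\Gamma_\ep(g)$ is the non-decaying part of the same pairing with $H$ in place of $\omega$, so it is independent of the chart. By density this holds for all $g$. Hence $W$ and $W_{jk}$ are tensors. The same argument, applied to $\re\omega$ and the flip $(x,z)\mapsto(x+\ep z,-z)$, shows that $W_{jk}=W_{kj}$.
\end{proof}

\begin{Corollary}\label{qei}
Let $u$ be a timelike unit vector field of class $C^\tau$, and let $f\in C_c^\infty(M)$ be real. There is a constant $C$ such that every state of finite energy satisfies
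\[
\int T_{jk}u^ju^kf^2\,d{\rm vol}_g\ge-C .
\]
If $f$ is supported in a normalised chart, then $C$ depends only on $m$, $\ell$, $\tau$ and the $C^\tau$ norms of $f$ and $u$.
\end{Corollary}

\begin{proof}
By a partition of unity $\sum\chi_n^2=1$ we may work in a normalised chart. Complete $e_0=u$ to an orthonormal frame of class $C^\tau$. Then
\[
T(u,u)=\tfrac12\sum_{n=0}^3W_{jk}e_n^je_n^k+\tfrac12m^2W+Q .
\]
For $A=B$ the first term on the right of \eqref{formula} is non-negative. Apply this to mollifications of $A=f|g|^{1/4}e_n$ and $A=mf|g|^{1/4}$, and pass to the limit by Theorem \ref{wick}(b). The term with $Q$ is bounded by Lemma \ref{local}.
\end{proof}

\begin{Corollary}\label{gs}
The ground state of an ultrastatic $C^\tau$ spacetime with compact Cauchy surface is renormalisable for every $\tau>2$.
\end{Corollary}

\begin{proof}
Let $\phi_n$ be real orthonormal eigenfunctions of $m^2-\Delta$, with eigenvalues $\nu_n^2$. Then $\Psi(t,x)=\big((2\nu_n)^{-1/2}e^{i\nu_nt}\phi_n(x)\big)_n$, with values in $\ell^2$. Interpolation between the $L^2$ and $H^1$ bounds for $e^{it\sqrt{m^2-\Delta}}$ shows that $\Psi$ is weakly in $H^{1/2}$. So $WF^1(\Psi)\subset\cN^+\cup\cN^-$ by Lemma \ref{dyadic}(c). Only positive frequencies in $t$ occur, which excludes $\cN^-$, as in \cite{ground}.
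\end{proof}

\subsection{Existence of States of Finite Energy}

In this subsection and the next, $\tau>5/2$. Since $\Psi$ lies only in $H^{-1-\kappa}_{\rm loc}$, Theorem \ref{taylor} alone would propagate $H^1$ regularity only for $\tau>3$. The following lemma supplies the missing half derivative. We write $q_\mu=(q\psi_\mu)(D)$.

\begin{Lemma}\label{source}
Let $P\Psi=0$, with $\Psi$ weakly in $H^{1/2}$, and put $f_\mu=q_\mu P\Theta'$. Then, for some $\delta>0$,
\[
\|\ang{S_\mu}^{-1/2}f_\mu\|\lesssim\mu^{-\delta}.
\]
\end{Lemma}

\begin{proof}
For $v\in L^2(\R^4;\cH)$,
\[
(f_\mu,v)_{L^2}=\sum_\lambda\int\Big(-G^{jk}(\partial_j\Theta'_\lambda,\partial_kq_\mu v)_\cH+V(\Theta'_\lambda,q_\mu v)_\cH\Big)dx .
\]
The scalar products contain only frequencies $\gtrsim\Lambda$. The parts of $G$ and $V$ at these frequencies have $L^2$ norm $O(\Lambda^{-\tau+\kappa})$. By Theorem \ref{bilinear} and Lemma \ref{dyadic}(c), the sum is at most
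\[
C\sum_\lambda\Lambda^{-\tau+\kappa}\Lambda^{1+\kappa}\lambda^{1/2}\mu\,\|\ang{S_\mu}^{1/2}v\|\lesssim\mu^{5/2-\tau+2\kappa}\|\ang{S_\mu}^{1/2}v\|.\qedhere
\]
\end{proof}

\begin{Lemma}\label{prop}
Let $P\Psi=0$ on $M$, with $\Psi$ weakly in $H^{1/2}$. If $WF^1(\Psi)\subset\cV^+$ holds near a Cauchy surface, then it holds on $M$.
\end{Lemma}

\begin{proof}
By Lemma \ref{dyadic}(c) we only have to exclude $\cN^-$. Every inextendible null geodesic meets the Cauchy surface. Theorem \ref{taylor} with $\sigma=-1-\kappa$ and $s=1/2$ therefore gives $WF^{1/2}(\Psi)\subset\cN^+$ on $M$. Hence $\Theta''\in H^{1/2}$ in every normalised chart.

Put $v_\mu=(1+iS_\mu)^{-1}f_\mu$. Lemma \ref{source} gives $\|v_\mu\|\lesssim\mu^{-\delta}$. By Lemma \ref{dyadic}(a),
\[
f_\mu=v_\mu+iS_\mu v_\mu=P\big(i\mu^{-1}\tilde Z_\mu^2v_\mu\big)+O_{L^2}(\mu^{-\delta}).
\]
Summing over $\mu$, we find $\Xi\in H^1$ with $q(D)P\Theta'-P\Xi\in L^2$. In the interior of $\{\chi=1\}$ we have $P\Theta''=-P\Theta'$, and so
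\[
P(\Theta''+\Xi)=-(1-q(D))P\Theta'\quad\text{modulo }L^2 .
\]
The right-hand side is microlocally in $L^2$ near $\cN^-$. Moreover, $WF^1(\Theta''+\Xi)$ and $WF^1(\Psi)$ agree on $\cN^-$ over this set. Theorem \ref{taylor} with $\sigma=1/2$ and $s=1$ shows that $WF^1(\Psi)\cap\cN^-$ is locally invariant under the bicharacteristic flow. It is thus a union of inextendible bicharacteristics, and must be empty.
\end{proof}

\begin{Theorem}\label{exist}
Every globally hyperbolic $C^\tau$ spacetime with $\tau>5/2$ has a quasifree state of finite energy.
\end{Theorem}

\begin{proof}
We use the deformation argument of Fulling, Narcowich and Wald \cite{fnw}. There is a smooth temporal function $t$ onto $\R$ whose level sets are Cauchy surfaces \cite{minguzzi,green}. There is also a smooth metric $\check g$, as close to $g$ as we like, with narrower light cones \cite{cg}. Interpolate convexly, with a smooth function of $t$, between $\check g$ for $t\le0$ and $g$ for $t\ge1$. This gives a Lorentzian $C^\tau$ metric $g'$ whose causal vectors are causal for $g$. The level sets of $t$ are therefore Cauchy surfaces for all three metrics.

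The smooth metric $\check g$ has a Hadamard state \cite{fnw}. So it suffices to transport a state $\Psi_1$ of finite energy from a metric $g_1$ to a metric $g_2$ that agrees with $g_1$ on a time slab. Let $\vartheta(t)$ increase smoothly from $0$ to $1$ within the slab. With the operators of $g_2$, put
\[
\mathcal Tf=-[P,\vartheta]Ef=f-P\big(\vartheta E^{\rm adv}f+(1-\vartheta)E^{\rm ret}f\big),\qquad\Psi_2=\Psi_1\circ\mathcal T .
\]
The density $\mathcal Tf$ has compact support in the slab, and $\mathcal T$ is continuous on $H^{-1/2}_{\rm comp}$ by \eqref{green}. Moreover $\mathcal TP=0$ and $E\mathcal T=E$. Hence $\Psi_2$ satisfies \eqref{ccr} and agrees with $\Psi_1$ on the slab. It is weakly in $H^{1/2}$ by Lemma \ref{weak}, so it has finite energy by Lemma \ref{prop}.
\end{proof}

\subsection{Conservation}

For a smooth vector field $X$, the density $\sqrt{|g|}\,\nabla^jX^k$ is only of class $C^{\tau-1}$. To make sense of the divergence of $T$ we must therefore improve Theorem \ref{wick}(b).

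\begin{Lemma}\label{better}
For $\tau>5/2$ and any state of finite energy, \eqref{uniform} holds for all $r>3/2$.
\end{Lemma}

\begin{proof}
Since $r>4-\tau$, only \eqref{sum} needs a new bound. Split the function $v$ of \eqref{rest} as $(1-q(D))v+q(D)v$. The first part is bounded in $H^{1/2}$ by Lemma \ref{dyadic}(c). By Lemma \ref{dyadic}(b) it contributes terms of size $\Lambda^{-r+\kappa}\mu\lambda^{1/2}$, which are summable.

For the second part put $y_\mu=\mu q_\mu\Theta=\mu q_\mu\Theta''$. This is bounded in $L^2$, and
\[
S_\mu y_\mu=\tilde Z_\mu[P,q_\mu]\Theta''+q_\mu[P,\chi]\Psi-f_\mu .
\]
The first term is bounded in $L^2$ by Lemma \ref{dyadic}(a). So is the second. To see this, note that $[P,\chi]$ is a sum of operators $F\partial_j$ and $\partial_jF$ with $F\in C_c^\tau$. Decompose $\Psi$ as in \eqref{theta}, with a larger cutoff. The part in $H^1$ is harmless. The dyadic pieces of the other part meet only frequencies $\gtrsim\Lambda$ of $F$, and contribute $O(\Lambda^{2-\tau+\kappa})$ by the pointwise bound in Lemma \ref{dyadic}(c).

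With Lemma \ref{source} we conclude that
\[
\|\ang{S_\mu}^{1/2}y_\mu\|\lesssim\|y_\mu\|+\|\ang{S_\mu}^{-1/2}S_\mu y_\mu\|\lesssim1 .
\]
Now $q_\mu v=Zy_\mu$, with $Z$ as in Theorem \ref{bilinear} uniformly in $\ep$. The corresponding terms of \eqref{sum} have size $\Lambda^{-r+\kappa}\Lambda^{1+\kappa}\lambda^{1/2}$, which is summable.
\end{proof}

\begin{Theorem}\label{cons}
Let $\tau>5/2$. In every state of finite energy $\nabla^jT_{jk}=0$, that is,
\[
\ang{T_{jk},\sqrt{|g|}\,\nabla^jX^k}=0
\]
for all smooth compactly supported vector fields $X$.
\end{Theorem}

\begin{proof}
We may assume that $X$ is real and supported in a normalised chart. Let $\omega^+=\re\omega$ and $\omega^+_{jk}=\partial_{x^j}\partial_{y^k}\omega^+$. Choose an even $\varphi$ with integral one, and put $\bar x=(x+y)/2$. Test the equation $\partial_{y^l}P_x\omega^+=0$ with $\Upsilon^l=X^l(\bar x)\varphi_\ep(y-x)$. Since $(\partial_{x^j}+\partial_{y^j})\Upsilon^l=(\partial_jX^l)(\bar x)\varphi_\ep$, integration by parts gives
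\[
0=\big\langle\omega^+_{jk},\ G^{jk}(x)\partial_{y^l}\Upsilon^l-G^{jl}(x)(\partial_lX^k)(\bar x)\varphi_\ep\big\rangle-\big\langle\omega^+,\ V(x)\partial_{y^l}\Upsilon^l\big\rangle .
\]
For $F=G^{jk}$ or $F=V$ let $F^\ep=\psi_1(\ep D)F$. The kernel $(F^\ep(x)+F^\ep(y))X^l(\bar x)(\partial_l\varphi_\ep)(y-x)$ is odd under the flip, so it can be subtracted without changing the pairing. In the variables $(x,z)$, where $y=x+\ep z$, we obtain
\begin{equation}\label{ward}
0=\big\langle\omega^+_{jk}(x,x+\ep z),\ K_\ep[G^{jk}]-G^{jl}(x)(\partial_lX^k)(\bar x)\varphi\big\rangle-\big\langle\omega^+(x,x+\ep z),\ K_\ep[V]\big\rangle,
\end{equation}
with
\[
K_\ep[F]=\tfrac12F(x)(\partial_lX^l)(\bar x)\varphi(z)+\ep^{-1}\big(F(x)-\tfrac12F^\ep(x)-\tfrac12F^\ep(x+\ep z)\big)X^l(\bar x)\partial_l\varphi(z).
\]
The bracket equals $\zeta(\ep D,z)F$, where $\zeta(\xi,z)=1-\frac12\psi_1(\xi)(1+e^{iz\cdot\xi})$. Fix $0<\delta<\tau-5/2$. If we subtract from $\zeta$ its Taylor polynomial of degree $l$ at $\xi=0$, the remainder acts at frequency $\lambda$ with norm $O((\ep\lambda)^{l+\delta})$ on $L^\infty$. Since $\zeta(0,z)=0$, it follows for $1\le l\le5$ that
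\begin{equation}\label{amp}
K_\ep[F]=(\text{polynomial of degree $l-1$ in }\ep)+O(\ep^{l-1+\delta})\quad\text{in }C_*^{\tau-l-\delta},
\end{equation}
together with all derivatives in $z$. The coefficients of the polynomial involve at most $l$ derivatives of $F$.

In \eqref{ward} write $\omega^+=\re R^\ep+\re h$, and likewise for $\omega_{jk}^+$. By \eqref{amp} with $l=1$, $K_\ep[F]$ converges in $C^{\tau-1-\delta}$, and the integral of the limit over $z$ is $\frac12\partial_l(FX^l)$. By Lemma \ref{better} and a Fourier series expansion in $z$, the terms with $R^\ep$ converge to
\[
\tfrac12\ang{W_{jk},\mathcal L_XG^{jk}}-\tfrac12\ang{W,\mathcal L_XV}=-\ang{T_{jk}-Qg_{jk},\sqrt{|g|}\,\nabla^jX^k},
\]
where $\mathcal L_X$ is the Lie derivative of densities. Let $J_\ep(g)$ be the sum of the terms with $h$ and of $\ang{Q,\partial_l(\sqrt{|g|}X^l)}$. We have shown that
\begin{equation}\label{J}
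J_\ep(g)\to\ang{T_{jk},\sqrt{|g|}\,\nabla^jX^k}.
\end{equation}

The term $h^n$ of \eqref{h} lies in $C_*^{\tau-n}$. Pair it with \eqref{amp} for $l=5-n$, and treat $h'$ like $h^4$. This is allowed because $2\tau-5-\delta>0$. Up to $o(1)$, $J_\ep(g)$ is thus a linear combination of $\ep^{-4},\dots,\ep^{-1},1,\log\ep$, whose coefficients depend continuously on $g\in C^{\tau-\kappa}$. For smooth $g$ all these coefficients vanish, by \eqref{J} and the conservation law in a Hadamard state. By density they vanish for all $g$, so $J_\ep(g)\to0$.
\end{proof}

\subsection{The Threshold}

The following example rests on the familiar mode computation for cosmological particle creation \cite{parker}.

\begin{Theorem}\label{sharp}
There is a globally hyperbolic $C^{5/2}$ metric on $\R\times\mathbb T^3$, flat for $|t|\ge1$, for which no state has finite energy.
\end{Theorem}

\begin{proof}
Let $\mathbb T=\R/2\pi\mathbb Z$, and let $0\ne\rho\in C_c^\infty(-\frac1{10},\frac1{10})$ be non-negative. Put
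\[
g=e^{2b(t)}(dt^2-dx^2),\qquad b(t)=\rho(t)\sum_{n\ge1}2^{-5n/2}\cos(2^nt)\in C^{5/2}.
\]
For $k\in\mathbb Z^3$ let $\nu_k=(|k|^2+m^2)^{1/2}$. In any state the modes $y_k(t)=(2\pi)^{-3/2}e^{b}\int\Psi(t,x)e^{-ik\cdot x}dx$ satisfy
\[
y_k''+(\nu_k^2+F)y_k=0,\qquad F=m^2(e^{2b}-1)-b'^2-b''.
\]
For $\pm t\ge1$ we can therefore write $y_k=(2\nu_k)^{-1/2}(c_k^\pm e^{i\nu_kt}+d_k^\pm e^{-i\nu_kt})$, with polynomially bounded vectors $c_k^\pm,d_k^\pm\in\cH$. The commutation relation \eqref{ccr} gives $\|c_k^-\|^2=1+\|d^-_{-k}\|^2\ge1$. Variation of constants gives
\[
d_k^+=\beta_kc_k^-+\alpha_kd_k^-,\qquad\alpha_k=O(1),\qquad\beta_k=\frac1{2i\nu_k}\int e^{2i\nu_kt}F(t)\,dt+O(\nu_k^{-2}).
\]

Suppose that the state has finite energy. Multiply $\Psi$ by a non-negative test function of $t$ supported in one of the flat regions, and integrate the squared Fourier transform over $|\xi_0+\nu_k|\le m$. The terms with $c^\pm_k$ decrease rapidly there, so $\sum\nu_k\|d_k^\pm\|^2<\infty$. Hence
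\begin{equation}\label{beta}
\sum_k\nu_k|\beta_k|^2<\infty .
\end{equation}

On the other hand $F+b''\in C^1_c$, so $|\beta_k|=2\nu_k|\hat b(2\nu_k)|+O(\nu_k^{-2})$. Since $|\hat\rho|$ has a positive lower bound on $[-8,8]$, we get $|\beta_k|\gtrsim2^{-3n/2}$ whenever $n$ is large and $|\nu_k-2^{n-1}|\le4$. This shell contains $\gtrsim2^{2n}$ lattice points. Each shell thus contributes at least a fixed positive amount to \eqref{beta}, which is a contradiction.
\end{proof}

We can now state the main result.

\begin{Theorem}\label{main}
Let $(M,g)$ be a four-dimensional globally hyperbolic spacetime of class $C^\tau$, $\tau>2$, and consider the quantised field \eqref{kg}.

{\rm(a)} A state is renormalisable if and only if $WF^1(\Psi)\subset\cV^+$. For these states \eqref{T} defines a symmetric tensor distribution $T$, which depends locally and covariantly on the metric and the two-point function. It agrees with the usual stress-energy tensor in Hadamard states of smooth metrics, and it obeys the quantum energy inequality of Corollary \ref{qei}.

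{\rm(b)} If $\tau>5/2$, renormalisable states exist, and $\nabla^jT_{jk}=0$ in each of them.

{\rm(c)} There is a spacetime of class $C^{5/2}$ without renormalisable states.
\end{Theorem}

\begin{proof}
Part (a) follows from Theorem \ref{wick} and Corollary \ref{qei}; locality is immediate from the definition of $R^\ep$. By the equivalence in (a), part (b) follows from Theorems \ref{exist} and \ref{cons}, and part (c) from Theorem \ref{sharp}.
\end{proof}

\begin{rem}
The counterterms cancel in the difference of two states, so for $\tau>5/2$ the tensor has the four properties usually required of it: the formula for differences, local covariance, conservation and the Minkowski normalisation. The usual finite renormalisations are local expressions of weight at most $4$, and remain available by Lemma \ref{local}. For $2<\tau\le5/2$ renormalisable states may or may not exist, by Corollary \ref{gs} and Theorem \ref{sharp}. In that range we make no claim about the divergence of $T$.
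\end{rem}

\section{Appendix}

\subsection{Proof of the Bilinear Estimate}\label{app}

We smooth the metric at frequency $\lambda^{1/2}$, following Smith \cite{smith}, and use the following result \cite{kt,tataru}.

\begin{Theorem}\label{packets}
Let $a(t,x,\xi)$ be real and continuous in $t$, with $|\partial_x^\alpha\partial_\xi^\beta a|\le c_{\alpha\beta}$ for $|\alpha|+|\beta|\ge2$. Let $U(t,s)$ be the unitary propagator of $D_t-a^w(t,x,D)$, and $\Phi_{t,s}$ the associated Hamiltonian flow. Let $\phi_w$ be the standard Gaussian wave packet centred at the phase space point $w$. Then, for $|t-s|\le1$,
\[
|(\phi_{w'},U(t,s)\phi_w)|\le C_N(1+|w'-\Phi_{t,s}w|)^{-N},
\]
where $C_N$ depends only on $N$, the dimension and the $c_{\alpha\beta}$.
\end{Theorem}

Let $G^{(\lambda)}=\psi_1(\lambda^{-1/2}D)G$. Let $a_\lambda(t,x',\xi')$ be the positive root $\xi_0$ of $G^{(\lambda)}(\xi,\xi)=0$, multiplied by a dyadic cutoff in $\xi'$ which equals $1$ for $\lambda/100\le|\xi'|\le100\lambda$. Then
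\begin{equation}\label{symbol}
|\partial_{t,x'}^\alpha\partial_{\xi'}^\beta a_\lambda|\lesssim\lambda^{1-|\beta|+\max(|\alpha|-2,0)/2}.
\end{equation}
Put $L_\lambda=D_t-a_\lambda^w$, with propagator $U_\lambda$, and let $\mathcal U=U_\lambda\otimes U_\mu$ on $L^2(\R^6)$.

In the next lemma and its proof, $x,y,\xi,\eta$ lie in $\R^3$. Let $\sigma(\xi,\eta)=\sigma_*(\xi/\lambda)\sigma_*(\eta/\mu)$, where $\sigma_*$ is smooth, equals $1$ for $\frac1{10}\le|\xi|\le4$ and is supported in $\frac1{20}\le|\xi|\le20$. Define $(\mathcal RF)(x)=(\sigma(D)F)(x,x)$.

\begin{Lemma}\label{free}
If $J$ is an interval of length one and $t_0\in J$, then
\[
\|\mathcal R\,\mathcal U(t,t_0)F\|_{L^2(J\times\R^3)}\le C_\kappa\Lambda^{1+\kappa}\|F\|_{L^2(\R^6)} .
\]
\end{Lemma}

\begin{proof}
By symmetry let $\mu\le\lambda=\Lambda$. By the $TT^*$ argument and Schur's test it suffices to prove
\begin{equation}\label{disp}
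\|\mathcal R\,\mathcal U(t,s)\mathcal R^*\|\lesssim\Lambda^{2\kappa}\mu^3(1+\mu T)^{-1},\qquad T=|t-s|\le1 .
\end{equation}
The Cauchy-Schwarz inequality on the Fourier side gives
\begin{equation}\label{fibre}
\|\mathcal R\|^2\lesssim\sup_\zeta\int|\sigma(\zeta-\eta,\eta)|^2d\eta\lesssim\mu^3 .
\end{equation}
Put $\theta=\Lambda^\kappa(\mu T)^{-1/2}$. If $\theta\ge1/10$, or if $\Lambda$ is bounded, then \eqref{fibre} implies \eqref{disp}.

Otherwise split $\sigma=\sigma_0+\sigma_1$ smoothly, so that the angle between $\xi$ and $\eta$ is at most $2\theta$ on $\supp\sigma_0$ and at least $\theta$ on $\supp\sigma_1$. Correspondingly $\mathcal R=\mathcal R_0+\mathcal R_1$. On $\supp\sigma_0$ the angle between $\eta$ and $\xi+\eta$ is at most $2\theta$. As in \eqref{fibre} we get
\[
\|\mathcal R_0\,\mathcal U\mathcal R_0^*\|\le\|\mathcal R_0\|^2\lesssim\theta^2\mu^3,
\]
which is the bound \eqref{disp}. We claim that $\mathcal R_n\,\mathcal U(t,s)\mathcal R_1^*=O(\Lambda^{-N})$ for $n=0,1$ and all $N$. The remaining term then follows by taking adjoints.

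We use Gaussian packets $\phi_w$, $w=(x,\xi,y,\eta)$, with widths $d'=(T/\lambda)^{1/2}$ in $x$ and $d=(T/\mu)^{1/2}\ge d'$ in $y$. We measure $x,\xi,y,\eta$ in the units $d',1/d',d,1/d$, and time in the unit $T$. Since $\mu T\ge1$, \eqref{symbol} shows that the rescaled symbols satisfy the hypothesis of Theorem \ref{packets} uniformly. In particular their joint flow $\Phi=\Phi_{t,s}$ is uniformly bi-Lipschitz in these units. Put
\[
\mathcal A_n=\{w:\ x=y,\ (\xi,\eta)\in\supp\sigma_n\}.
\]
All derivatives of $\sigma_n$ are bounded in these units, because $(\theta\lambda)^{-1}\le d'$ and $(\theta\mu)^{-1}\le d$. Hence, with $C_0$ independent of $N$,
\begin{equation}\label{Rw}
|(\mathcal R_n\phi_w)(x_1)|\le C_N\Lambda^{C_0}\big(1+|x_1-x|/d'+{\rm dist}(w,\mathcal A_n)\big)^{-N}.
\end{equation}

Next we follow the two rays that start from a point of $\mathcal A_1$. Their frequencies change by factors close to one, so the cutoffs in $a_\lambda,a_\mu$ play no role. In terms of $\nu=\xi/|\xi|$ the ray equation is
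\[
(\dot x,\dot\nu)=(-\nu,0)+Y_\lambda(t,x,\nu).
\]
By \eqref{normal}, $Y_\lambda$ has Lipschitz constant $O(\ep_0)$ and $|Y_\lambda-Y_\mu|\lesssim\ep_0\mu^{-1/2}$. Let $\Delta\nu$ be the initial difference of the two directions. Gronwall's inequality gives
\[
|x(t)-y(t)+(t-s)\Delta\nu|\le C\ep_0T\big(|\Delta\nu|+\mu^{-1/2}\big).
\]
Since $|\Delta\nu|\gtrsim\theta\ge\mu^{-1/2}$ and $\ep_0$ is small, we obtain $|x(t)-y(t)|\gtrsim T\theta=\Lambda^\kappa d$. Thus ${\rm dist}(\Phi\mathcal A_1,\mathcal A_n)\gtrsim\Lambda^\kappa$.

Consequently, for all $w,w'$, one of the distances ${\rm dist}(w,\mathcal A_1)$, $|w'-\Phi w|$ and ${\rm dist}(w',\mathcal A_n)$ is $\gtrsim\Lambda^\kappa$. Insert the resolution of the identity by the $\phi_w$ on both sides of $\mathcal U$. Theorem \ref{packets}, \eqref{Rw} and Schur's test prove the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bilinear}]
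Let $u$ have Fourier support in $\Omega_\lambda$. As $\|G-G^{(\lambda)}\|_{L^\infty}\lesssim\lambda^{-1}$, we have $\|G^{(\lambda)jk}\partial_j\partial_ku\|\lesssim\lambda\|u\|_\lambda$. Near $\Omega_\lambda$ the symbol $\xi_0-a_\lambda$ is the product of $G^{(\lambda)}(\xi,\xi)$ and a symbol in $S^{-1}_{1,1/2}$. One derivative in $x$ does not raise the order of these symbols. The errors from composition and from the change of quantisation therefore have order zero, and
\begin{equation}\label{half}
\|L_\lambda u\|\lesssim\|u\|_\lambda .
\end{equation}
By Lemma \ref{dyadic}(a) we also have $\|Zv\|_\mu\lesssim\|v\|+\|S_\mu v\|$.

The scalar function $F(x,y)=(Zv(y),u(x))_\cH$ has Fourier support in $\Omega_\lambda\times\Omega_\mu$. By \eqref{half} and the definition of $\|\cdot\|_{\lambda,w}$,
\begin{equation}\label{Fb}
\|(L_\lambda^l\otimes L_\mu^n)F\|_{L^2(\R^8)}\lesssim\|u\|_{\lambda,w}\|\ang{S_\mu}^nv\|,\qquad l,n\in\{0,1\}.
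\end{equation}
Regard $F$ as a function of the two times with values in $L^2(\R^6)$. Its restriction to the diagonal is $\mathcal RF(t,t)$. Let $I\subset J$ be intervals of lengths $1/N$ and $1$, and put
\[
\tilde F(t,s)=\big(U_\lambda(t,t_0)\otimes U_\mu(s,t_0)\big)^{-1}F(t,s).
\]
For $t\in I$, express $\tilde F(t,t)$ by the fundamental theorem of calculus in both variables, starting from a point of $J\times I$. Apply Minkowski's inequality and Lemma \ref{free}, and average over the starting point. The Cauchy-Schwarz inequality then gives
\[
\|\mathcal RF(t,t)\|_{L^2(I\times\R^3)}\lesssim\Lambda^{1+\kappa}\sum_{l,n\in\{0,1\}}N^{1/2-n}\|(L_\lambda^l\otimes L^n_\mu)F\|_{L^2(J\times I\times\R^6)} .
\]
Square this and sum over a partition of $\R$ into intervals $I$. With \eqref{Fb} we obtain, for every $N\ge1$,
\[
\|(u,Zv)_\cH\|_{L^2}\lesssim\Lambda^{1+\kappa}\|u\|_{\lambda,w}\big(N^{1/2}\|v\|+N^{-1/2}\|\ang{S_\mu}v\|\big).
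\]
Finally, decompose $v$ by the spectral theorem into $O(\log(2+\mu))$ pieces on which $N\le\ang{S_\mu}<2N$, with $N$ dyadic. Applying the last estimate to each piece proves the theorem.
\end{proof}

\end{document}
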